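\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\DC}{\mathbb D^{\mathcal C}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}_\Bbbk}
\newcommand{\Bdef}{\widehat{\mathrm{Bord}}{}^{\mathrm{def}}_3(\DC)}
\newcommand{\Brib}{\widehat{\mathrm{Bord}}{}^{\mathrm{rib}}_3(\C)}
\newcommand{\zc}{\mathcal Z^{\mathcal C}}
\newcommand{\zrt}{\mathcal Z^{\mathrm{RT}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

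\begin{document}

\title{A short construction of\\ Reshetikhin-Turaev TQFT with defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carqueville, Runkel and Schaumann extended the Reshetikhin-Turaev TQFT of a modular tensor category to bordisms in which surface defects meet along line defects. We give a simpler proof of their theorem. The ribbon of a line defect is allowed to turn freely, and the cyclic structure of its label compensates for the turning. No linear order of the adjacent surfaces is chosen, and no transition maps between such orders have to be built. Independence of the graphs on the surfaces follows by sliding one edge around a disc, without Pachner moves.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A topological quantum field theory with defects is a symmetric monoidal functor on bordisms with labelled strata \cite{DKR,CMS,CRS1}. A basic 3-dimensional example is the extension of Reshetikhin-Turaev theory due to Carqueville, Runkel and Schaumann \cite{CRS2}, which builds on \cite{FRS,KS,FSV}. Later work on orbifolds \cite{CRS3,CMRSS}, domain walls \cite{KMRS} and skein modules \cite{KR} rests on it. The aim of this note is a short and complete proof that this extension exists.

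Let $\C$ be a modular tensor category. The defect data $\DC$ of \cite{CRS2} provide the following labels.
\begin{itemize}
\item[$D_3^\C$:] Every 3-stratum is labelled by $\C$.
\item[$D_2^\C$:] A 2-stratum is labelled by a $\Delta$-separable symmetric Frobenius algebra in $\C$.
\item[$D_1^\C$:] If $n>0$ surfaces meet along a 1-stratum, and their labels and orientations repeat with least period $k$, then the 1-stratum is labelled by a cyclic multi-module $(M,\varphi)$. Here all $n$ algebras act on $M$, and $\varphi$ is an automorphism which shifts the actions by $k$ and satisfies $\varphi^{n/k}=\theta_M^{-1}$. For $n=0$ the label is an object with trivial twist.
\end{itemize}
To evaluate a bordism, one replaces its surfaces by graphs coloured with the algebras and its lines by ribbons coloured with the modules, and applies Reshetikhin-Turaev theory. State spaces are limits over the choices made on the boundary. We reprove \cite[Thms.\,1.1 and 5.8]{CRS2} (see Theorem~\ref{thm:main}):

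\begin{theorem}
\label{thm:intro}
For every modular tensor category $\C$, this procedure defines a symmetric monoidal functor $\zc\colon\Bdef\to\Vect$.
\end{theorem}

The main difficulty is that the algebras acting on $M$ are linearly ordered, while the surfaces around a line are not. In \cite{CRS2} a linear order, called a $*$-decoration, is chosen along each line. The choice at one end of a line then dictates the choice at the other. One therefore needs separately defined maps which change the $*$-decoration, a calculation (omitted there) that they commute with the module actions, and a proof that they compose correctly. Closed lines need a further argument.

We use one local rule instead. Group the surfaces around a line into $n/k$ blocks of $k$, and let the $M$-ribbon turn about the line in any way. \textsl{Insert $\varphi$ whenever the ribbon moves on to the next block, and $\varphi^{-1}$ whenever it moves back.} A full turn then contributes $\theta_M\circ\varphi^{n/k}=\id_M$, so the framing does not matter. Moreover, arbitrary boundary data now extend over every bordism. The transition maps are just the values of cylinders, and their composition law is a case of gluing.

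\begin{remark}
\begin{enumerate}
\item
The rule grew out of \cite{CRS2}. There a rotation followed by a power of $\varphi$ defines the transition maps, and $\varphi^{n/k}=\theta_M^{-1}$ cancels a surplus turn in the proof of Lemma~5.7. What is new is to make this the definition of the line defect everywhere. The labels, and the half turn used for oppositely oriented surfaces, are also from \cite{CRS2}.
\item
For the surfaces, \cite{CRS2} appeals to invariance under Pachner moves. We superpose two graphs and add edges one at a time. Common refinement is a classical device, and Frobenius graphs more general than duals of triangulations occur in \cite{DKR} (based on \cite{Ki}), in \cite[App.\,A]{FFS} and in \cite{FSY}. The final limit is the usual one for state sums \cite{TV}.
\item
The accounts in \cite{CMRSS,KR} recall the construction from \cite{CRS2}, while \cite{CM} reaches Reshetikhin-Turaev defects through the orbifold completion of 3-categories. Our proof uses no result of these papers. Its inputs are Reshetikhin-Turaev theory for ribbon graphs (Theorem~\ref{thm:RT}) and elementary topology of surfaces and framed curves.
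\end{enumerate}
\end{remark}

Sections~\ref{sec:algebra}--\ref{sec:RT} set up the algebra, the bordisms and the underlying TQFT. The construction and the proof are in Section~\ref{sec:main}.

\section{Frobenius algebras and cyclic multi-modules}
\label{sec:algebra}

Let $\C$ be a ribbon category, taken to be strict, with braiding $c$ and twist $\theta$. Diagrams are read upwards, and in $c_{X,Y}$ the strand $X$ passes in front. Rotations about an upward line are viewed from above, so $\theta$ is a full anticlockwise turn.

A \textsl{Frobenius algebra} is an algebra $(A,\mu,\eta)$ with a coalgebra structure $(\Delta,\varepsilon)$ for which $\Delta$ is a bimodule map. The pairing $\beta=\varepsilon\circ\mu$ and the copairing $\Delta\circ\eta$ then make $A$ self-dual. We call $A$ \textsl{symmetric} if the coupon $\beta$ is invariant under cyclic rotation of its two legs, and \textsl{$\Delta$-separable} if $\mu\circ\Delta=\id_A$. All Frobenius algebras below have both properties.

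Symmetry says that the two isomorphisms $A\to A^\vee$ given by $\beta$ coincide. We use this isomorphism to reverse $A$-strands at will, and so treat them as undirected. Let $\mu_d\colon A^{\otimes d}\to A$ be the iterated product, with $\mu_0=\eta$ and $\mu_1=\id_A$, and put $\omega_d=\varepsilon\circ\mu_d$. The following is standard.

\begin{lemma}
\label{lem:vertices}
The coupon $\omega_d$ is invariant under cyclic rotation of its legs. Hence a graph in an oriented surface becomes a string diagram if we colour its edges by $A$ and its $d$-valent vertices by $\omega_d$. In such a diagram:
\begin{enumerate}
\item with legs suitably bent, a univalent vertex is $\eta$, a bivalent one is $\id_A$, and a trivalent one is $\mu$ or $\Delta$;
\item an edge between distinct vertices may be contracted;
\item a trivalent vertex carrying a loop around an empty disc may be replaced by a univalent vertex.
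\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega_{d+1}=\beta\circ(\mu_d\otimes\id)=\beta\circ(\id\otimes\mu_d)$. So $\omega_{d+1}$ inherits rotation invariance from $\beta$, and bending one of its legs upwards gives $\mu_d$. Together with $\Delta=(\mu\otimes\id)\circ(\id\otimes(\Delta\circ\eta))$ this gives (i). Part~(ii) is the identity $\omega_{e+1}\circ(\mu_d\otimes\id)=\omega_{d+e}$, and (iii) is $\mu\circ\Delta\circ\eta=\eta$.
\end{proof}

Write $A^+=A$, and $A^-$ for the algebra with product $\mu\circ c_{A,A}$. A tensor product $A\otimes A'$ of algebras has the product $(\mu\otimes\mu')\circ(\id\otimes c_{A',A}\otimes\id)$.

Consider a list $(A_1,\sigma_1),\dots,(A_n,\sigma_n)$ of $n>0$ Frobenius algebras with signs. Extend it $n$-periodically to all indices in $\Z$, and let $k$ be its least period, a divisor of $n$. For $a\in\Z$ define integers $q(a)$ and $r(a)$ by
\begin{equation}
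a=k\,q(a)+r(a)\,,\qquad 1\leqslant r(a)\leqslant k\,.
\end{equation}

\begin{definition}[{\cite[Defs.\,2.12 and 5.1]{CRS2}}]
A \textsl{cyclic multi-module} for this list is a module $M$ over $A_1^{\sigma_1}\otimes\dots\otimes A_n^{\sigma_n}$ with an automorphism $\varphi$ of the object $M$ such that
\begin{equation}
\label{eq:cyclic}
\theta_M\circ\varphi^{n/k}=\id_M\,,\qquad
\varphi\circ\rho_{a+k}=\rho_a\circ(\id\otimes\varphi)\quad\text{for }1\leqslant a\leqslant n\,.
\end{equation}
Here $\rho_a\colon A_a\otimes M\to M$ is the action of the $a$-th factor, and $\rho_{n+a}$ stands for $\theta_M\circ\rho_a\circ(\id\otimes\theta_M^{-1})$.
\end{definition}

We need two immediate consequences:
\begin{align}
\rho_a&=\varphi^{-q(a)}\circ\rho_{r(a)}\circ(\id\otimes\varphi^{q(a)})
&&\text{for }1\leqslant a\leqslant n\,,\label{eq:conj}\\
\rho_b\circ(\id\otimes\rho_a)&=\rho_a\circ(\id\otimes\rho_b)\circ(c_{A_b,A_a}\otimes\id_M)
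&&\text{for }1\leqslant a<b\leqslant n\,.\label{eq:exchange}
\end{align}
The first is \eqref{eq:cyclic} iterated. The second holds because the inclusions $\iota_a,\iota_b$ of the factors into the tensor product algebra satisfy $\mu\circ(\iota_b\otimes\iota_a)=\mu\circ(\iota_a\otimes\iota_b)\circ c_{A_b,A_a}$, by the definition of its product.

\section{Bordisms with line and surface defects}
\label{sec:bordisms}

We recall the category $\Bdef$ from \cite[Sects.\,3--5]{CRS2}. A \textsl{defect bordism} $N$ is a compact oriented 3-dimensional bordism with oriented strata of dimensions $1,2,3$, transverse to the boundary. Each 2-stratum is labelled by a Frobenius algebra. Each 1-stratum, or \textsl{line}, is locally the spine of a book with $n\geqslant0$ \textsl{pages}, which are pieces of 2-strata. Draw the line pointing upwards with a given page to its left. The page has sign $+$ if its orientation is that of the paper, and sign $-$ otherwise.

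A line with $n=0$ is labelled by an object $M$ with $\theta_M=\id_M$. A line with $n>0$ is labelled by a list as in Section~\ref{sec:algebra} and a cyclic multi-module for it. The labels and signs of its pages, read anticlockwise, must give this list up to a cyclic shift.

Objects of $\Bdef$ are closed \textsl{defect surfaces}, modelled on cross-sections of the above. Morphisms are defect bordisms up to homeomorphisms which are diffeomorphisms on strata and respect orientations, labels and boundary parametrisations. The tensor product is disjoint union. The hat means that surfaces carry a Lagrangian subspace of their first homology and bordisms carry an integer, as in \cite[Sect.\,IV.9]{Tu}. These data and their gluing law concern only the underlying manifolds. We never alter them and omit them from the notation.

\medskip

Two pieces of notation will be used throughout. First, let $I$ be an interval in a line with $n>0$, and pass to the universal cover of the complement of $I$ in a tube around it. We call the lifts of the pages \textsl{sheets}. Number them anticlockwise by consecutive integers so that sheet $a$ carries $(A_a,\sigma_a)$. Since $k$ is the least period, two such numberings differ by a multiple of $k$. Thus each page has a well-defined \textsl{type} $r(a)$, and for any two sheets the difference $q(b)-q(a)$ is well-defined.

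Second, complete the 2-strata of $N$ by giving each page its own copy of the adjacent line. The result is a compact oriented surface $S$, possibly disconnected. Its boundary consists of a part in $\partial N$ and of the copies of the lines. We call the latter part the \textsl{rim} $R$.

\section{Reshetikhin-Turaev TQFT}
\label{sec:RT}

From now on $\C$ is a modular tensor category over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\Brib$ be the category of bordisms containing $\C$-coloured ribbon graphs, extended as above. Its objects are closed surfaces with disjoint short oriented arcs, each with a colour and a sign, on which ribbons end. Ribbon graphs are understood topologically, so that any orientation-preserving homeomorphism transports them.

\begin{theorem}[{\cite[Ch.\,IV]{Tu}, see also \cite[Sect.\,4.4]{BK}}]
\label{thm:RT}
There is a symmetric monoidal functor $\zrt\colon\Brib\to\Vect$. Its value is unchanged if the ribbon graph is isotoped relative to the boundary, or if its part inside a box is replaced by a graph with the same ends which represents the same morphism of $\C$.
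\end{theorem}

\section{Reshetikhin-Turaev TQFT with defects}
\label{sec:main}

We first assign a linear map to every graph in $S$. We then show that all sufficiently fine graphs give the same map, and deduce the theorem.

\begin{definition}
A \textsl{marking} $m$ of a defect surface $\Sigma$ consists of
\begin{enumerate}
\item finitely many signed points on the 1-strata, at least one on each closed 1-stratum;
\item a short arc issuing from each 0-stratum, which runs along an incident 1-stratum if there is one.
\end{enumerate}
Let $N\colon\Sigma\to\Sigma'$ be a defect bordism, and let $m,m'$ be markings of $\Sigma,\Sigma'$. A \textsl{network} is a finite graph $\Gamma\subset S$ without isolated vertices which meets $\partial S$ only in univalent vertices. Those in $\partial N$ must be exactly the marked points of (i). The others, called \textsl{feet}, lie on the rim and must have distinct images in $N$.
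\end{definition}

\begin{construction}
\label{con:main}
A network $\Gamma$ is turned into a ribbon graph in $N$ as follows.
\begin{enumerate}
\item
Along each line $L$, with label $M$, choose a narrow $M$-coloured ribbon which is directed like $L$, has $L$ as its right-hand edge, and ends on the marked arcs. Near each foot it must lie in the page of that foot.
\item
If $n>0$, choose a finite non-empty set of points of $L$ near which the ribbon lies in a page, including all feet and end points. We call them \textsl{stations}. From one station to the next, the ribbon turns from some sheet $a$ to some sheet $b$. On this stretch insert the coupon
\begin{equation}
\label{eq:rule}
\varphi^{\,q(b)-q(a)}\,.
\end{equation}
\item
Thicken $\Gamma$ inside the oriented surface $S$ and colour it as in Lemma~\ref{lem:vertices}. At a marked point, the sign gives the direction of the strand.
\item
At a foot on a page of type $r$, let the edge enter a coupon $\rho_r$ on the $M$-ribbon. If the page has sign $-$, the edge arrives showing its back, and we give it an anticlockwise half turn just before the coupon.
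\end{enumerate}
The ends of the ribbons make $\Sigma$ and $\Sigma'$ into objects $\Sigma_m$ and $\Sigma'_{m'}$ of $\Brib$ which depend only on the markings. Applying $\zrt$ gives the \textsl{value}
\[
\langle\Gamma\rangle\colon\zrt(\Sigma_m)\longrightarrow\zrt(\Sigma'_{m'})\,.
\]
\end{construction}

\begin{lemma}
\label{lem:framing}
The value does not depend on the choice of ribbons and stations.
\end{lemma}

\begin{proof}
For $n=0$, two ribbons differ up to isotopy by full turns, and $\theta_M=\id_M$. Let $n>0$. At a point which is not a station we can isotope the ribbon into any page and add a station. This only splits a coupon \eqref{eq:rule} into two factors. So we may assume that two given choices have the same stations and agree near them. On each stretch they then differ by full turns. An extra anticlockwise turn replaces $b$ by $b+n$, and hence contributes $\theta_M\circ\varphi^{n/k}=\id_M$.
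\end{proof}

\begin{lemma}
\label{lem:moves}
The value of a network is unchanged by
\begin{enumerate}
\item isotopies in $S$ relative to $\partial N$;
\item joining the edges of two neighbouring feet on one page into a Y with a single foot;
\item erasing an edge between a foot and an interior univalent vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A generic isotopy induces an isotopy of ribbon graphs, except when two feet on different pages pass each other along a line. Take an interval containing only these two feet, and let $1\leqslant a<b\leqslant n$ number their pages. By Lemma~\ref{lem:framing} we may put stations on sheet~$1$ at both ends of the interval, and keep the ribbon between sheets $1$ and $n$ along it. If the foot on page $a$ comes first, the coupons are, in order,
\[
\varphi^{q(a)}\,,\quad\rho_{r(a)}\,,\quad\varphi^{q(b)-q(a)}\,,\quad\rho_{r(b)}\,,\quad\varphi^{-q(b)}\,.
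\]
By \eqref{eq:conj} they combine to $\rho_a$ followed by $\rho_b$. In the other order we get $\rho_b$ followed by $\rho_a$. Now fold all pages to the left of the line by opening the wedge from page $n$ to page $1$, which the ribbon avoids. The ribbon becomes flat, and page $b$ lies in front of page $a$. The two diagrams are therefore the two sides of \eqref{eq:exchange}.

(ii), (iii) By (i) we may work in an interval without other feet, and by Lemma~\ref{lem:framing} we may keep the ribbon in the page. For sign $+$ the two moves are then the module axioms for $\rho_r$. For sign $-$, the vertex of the Y is a coupon $\mu$ seen from behind, followed by a half turn. Rotating this coupon to face the front moves the half turn to its two inputs and crosses them by $c_{A_r,A_r}$. This gives the product of $A_r^-$. Rotating a univalent vertex gives its unit. So the moves are again the module axioms.
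\end{proof}

\begin{definition}
The \textsl{faces} of a network $\Gamma$ are the pieces obtained by cutting $S$ along $\Gamma$. We say that $\Gamma$ \textsl{fills} if every face is a closed disc whose intersection with $\partial N$ is empty or a single arc.
\end{definition}

\begin{lemma}
\label{lem:filling}
For every defect bordism $N$ and all markings $m,m'$ of its boundary, filling networks exist, and they all have the same value.
\end{lemma}

\begin{proof}
\textsl{Existence:} Remove a collar of $\partial S$ and take the 1-skeleton of a triangulation of the rest. Join it across the collar to every marked point, and to a generic point on each component of the rim. Every circle of $\partial S$ is reached, so the faces are triangles and rectangles. No rectangle contains a whole component of the rim, so none meets $\partial N$ in two arcs.

\smallskip

\textsl{Adding an edge:} Let $\Gamma$ fill, and let $\Gamma\cup e$ be a network obtained by drawing an arc $e$ in a face, with at least one end on $\Gamma\cup R$. Then $e$ slits the face or divides it into two discs, so $\Gamma\cup e$ fills. We claim that
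\begin{equation}
\label{eq:edge}
\langle\Gamma\cup e\rangle=\langle\Gamma\rangle\,.
\end{equation}
If $e$ has a free end, this is Lemma~\ref{lem:vertices}(i),\,(ii) or Lemma~\ref{lem:moves}(iii).

Otherwise, since the face meets $\partial N$ in at most one arc, $e$ cuts off a disc $D$ disjoint from $\partial N$. Slide one end of $e$ along $\partial D$, dragging $e$ through $D$, until it has passed the other end and sits on $e$ itself (Figure~\ref{fig:slide}). This preserves the value. Indeed, the end moves along edges and along the rim by Lemma~\ref{lem:moves}(i). It passes between an edge and the rim by Lemma~\ref{lem:moves}(ii). It passes an interior vertex by a contraction and an inverse contraction. Afterwards $e$ terminates in a loop around an empty disc. Lemma~\ref{lem:vertices}(iii) turns the loop into a free end, and \eqref{eq:edge} follows from the first case.

\smallskip

\textsl{Superposition:} Let $\Gamma$ and $\Gamma'$ fill. By Lemma~\ref{lem:moves}(i) we may assume that they coincide near the marked points, that all their feet have distinct images, and that elsewhere they cross transversally in finitely many points. We may also assume that they meet in every closed component of $S$. With vertices at the crossings and branch points, $\Gamma\cup\Gamma'$ is a network.

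The surface $S$ arises from $\Gamma\cup R$ by attaching each face along a non-empty connected part of its boundary. Hence $\Gamma\cup R$ is connected within each component of $S$, and so is $\Gamma'\cup R$. These two sets meet in every component, because a component with boundary contains a marked point or part of the rim. So their union is also connected within each component. We can therefore build $\Gamma\cup\Gamma'$ from $\Gamma$ by adding one arc at a time, always with an end on the rim or on the graph built so far. The same is true starting from $\Gamma'$, and \eqref{eq:edge} gives $\langle\Gamma\rangle=\langle\Gamma\cup\Gamma'\rangle=\langle\Gamma'\rangle$.
\end{proof}

\newcommand{\face}{%
\draw[green!50!black] (2,0)--(0.3,0)--(-0.2,1)--(0.3,2)--(2,2);
\draw[green!50!black] (0.3,0)--(0,-0.4) (-0.2,1)--(-0.6,1) (0.3,2)--(0,2.4);
\draw[blue!50!black,->] (2,-0.4)--(2,2.5);}
\begin{figure}[t]
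\[
\begin{tikzpicture}[very thick,scale=0.85,baseline=0.75cm]
\face
\draw[red!70!black] (0.9,0)--(0.9,2);
\node at (0.65,1) {$e$};
\node at (1.45,1) {$D$};
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[very thick,scale=0.85,baseline=0.75cm]
\face
\draw[red!70!black] (0.9,0) to[out=90,in=180] (2,1.2);
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[very thick,scale=0.85,baseline=0.75cm]
\face
\draw[red!70!black] (0.9,0)--(0.9,0.6);
\draw[red!70!black] (0.9,0.95) circle (0.35);
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[very thick,scale=0.85,baseline=0.75cm]
\face
\end{tikzpicture}
\]
\caption{Removing an edge $e$ by sliding its upper end around $D$. The vertical arrow is part of the rim.}
\label{fig:slide}
\end{figure}

Write $W(N)_{m',m}$ for the common value in Lemma~\ref{lem:filling}. An isomorphism of defect bordisms transports filling networks and their ribbon graphs, so this value depends only on the morphism represented by $N$. Put $\Psi_{m',m}=W(\Sigma\times[0,1])_{m',m}$ and
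\begin{equation}
\label{eq:limit}
\zc(\Sigma)=\Big\{v\in\prod_m\zrt(\Sigma_m)\;\Big|\;v_{m'}=\Psi_{m',m}(v_m)\text{ for all markings }m,m'\Big\}\,.
\end{equation}

\begin{theorem}
\label{thm:main}
The spaces \eqref{eq:limit} and the maps given by
\begin{equation}
\label{eq:maps}
\big(\zc(N)(v)\big)_{m'}=W(N)_{m',m}(v_m)
\end{equation}
form a symmetric monoidal functor $\zc\colon\Bdef\to\Vect$. It is the functor prescribed by the construction of \cite[Sect.\,5]{CRS2}.
\end{theorem}

\begin{proof}
\textsl{Functoriality:} Glue filling networks in $N\colon\Sigma\to\Sigma'$ and $N'\colon\Sigma'\to\Sigma''$ along a common marking $m'$. The faces meeting $\Sigma'$ are glued in pairs along single arcs, giving discs away from the boundary. So the glued network fills. Its ribbon graph can be taken to be the glued ribbon graph, with the former end points of lines as stations. Hence, for every $m'$,
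\begin{equation}
\label{eq:glue}
W(N'\circ N)_{m'',m}=W(N')_{m'',m'}\circ W(N)_{m',m}\,.
\end{equation}
Taking either bordism to be a cylinder shows that \eqref{eq:maps} is independent of $m$ and defines an element of $\zc(\Sigma')$. Composition is preserved by \eqref{eq:glue}, and identities by \eqref{eq:limit}. Taking both to be cylinders gives $\Psi_{m'',m}=\Psi_{m'',m'}\circ\Psi_{m',m}$. So $\Psi_{m,m}$ is idempotent, and $v\mapsto v_m$ is an isomorphism
\begin{equation}
\label{eq:image}
\zc(\Sigma)\cong\operatorname{Im}\Psi_{m,m}
\end{equation}
with inverse $u\mapsto(\Psi_{m',m}(u))_{m'}$.

\smallskip

\textsl{Symmetric monoidal structure:} Disjoint unions of filling networks fill, so $W$ takes disjoint unions to tensor products. Thus $v\otimes v'\mapsto(v_m\otimes v'_{m'})_{m,m'}$ is a natural map $\zc(\Sigma)\otimes\zc(\Sigma')\to\zc(\Sigma\sqcup\Sigma')$. It is invertible by \eqref{eq:image}, and $\zc(\emptyset)=\zrt(\emptyset)$. Associators, unitors and symmetries are mapping cylinders of isomorphisms $f$ of defect surfaces. Such a cylinder has $W_{f(m),m}=\zrt(f)\circ\Psi_{m,m}$, so it acts on \eqref{eq:limit} componentwise by $\zrt(f)$. The coherence conditions are therefore inherited from $\zrt$.

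\smallskip

\textsl{Comparison:} The prescription of \cite[Constr.\,5.5]{CRS2} uses the dual graph of a triangulation of $S$, with vertices $\mu$ and $\Delta$. This is a filling network, whose faces are the dual cells of the vertices. Along each line it chooses a wedge $*$ preceding a page of type~$1$, numbers the pages from there, folds them to the left, and attaches the edges to a flat ribbon by $\rho_1,\dots,\rho_n$. As in the proof of Lemma~\ref{lem:moves}(i), this is what Construction~\ref{con:main} gives if the ribbon stays between sheets $1$ and $n$ and returns to sheet $1$ between feet and at its ends.

The transition maps of \cite{CRS2} are cylinders in which the ribbon also rotates anticlockwise past $jk$ pages, from one wedge $*$ to another, and carries $\varphi^j$. This is \eqref{eq:rule} with $a=1$ and $b=1+jk$. So the maps used in \cite{CRS2} are our $W(N)_{m',m}$ and $\Psi_{m',m}$, for those markings which come from triangulations and $*$-decorations. The proof of \eqref{eq:image} applies to any non-empty set of markings. Restriction thus identifies \eqref{eq:limit} with the limit over these markings, compatibly with \eqref{eq:maps} and with disjoint unions.
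\end{proof}

\begin{remark}
\begin{enumerate}
\item
The pages may be permuted as one travels around a closed line. An example is the mapping torus of the rotation by $2\pi/n$ of a sphere with $n\geqslant2$ identically labelled and oriented meridians. No wedge can then be chosen along the whole line, so the prescription with $*$-decorations applies only after cutting the bordism. Construction~\ref{con:main} covers such lines directly, because it numbers sheets only over intervals.
\item
Modularity enters only through Theorem~\ref{thm:RT}. The proof applies to any ribbon category and any functor with the properties stated there.
\end{enumerate}
\end{remark}

\end{document}
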